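\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bt}{{\mathbf t}}
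\newcommand{\bg}{{\mathbf g}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Stratified bundles and \'etale fundamental groups]{Stratified bundles and isomorphisms of \'etale fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Over any algebraically closed field $k\neq\overline{\F}_p$ of characteristic $p>0$, we construct a closed immersion $Y\subset X$ of connected reduced projective schemes which induces an isomorphism of \'etale fundamental groups, and a stratified bundle on $Y$ which does not extend to $X$ (Theorem \ref{main}). Thus Grothendieck's theorem on stratified bundles over proper complex schemes is false in every positive characteristic. Our schemes are reducible, and the smooth case remains open.
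\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected projective scheme over an algebraically closed field $k$. We write $\pi_1(X)$ for its \'etale fundamental group and $\pi^{\rm str}(X)$ for the Tannaka group of its stratified bundles. When $k=\mathbb C$, Grothendieck proved the following statement (Th\'eor\`eme 4.2 of \cite{Gr}; see the introduction of \cite{La} for this formulation):
\begin{itemize}
\item[$(*)$] if a morphism $f:Y\to X$ induces an isomorphism on $\pi_1$, then it induces an isomorphism on $\pi^{\rm str}$.
\end{itemize}
The schemes may be singular and reducible. The proof uses the topological fundamental group, so it gives no information in characteristic $p>0$.

In characteristic $p$, the case where $X$ is a point and $Y$ is smooth was conjectured by Gieseker \cite{Gi}. It was proved by Esnault and Mehta \cite{EM} and extended to normal $Y$ in \cite{LZ}. Morphisms which induce the trivial map on $\pi_1$ were treated in \cite{ESr} and \cite{Su}. Esnault asked whether $(*)$ holds for smooth projective varieties (Question 3.2 of \cite{Es}). This relative Gieseker problem was solved for finite generically smooth morphisms in \cite{BKP} and for surjective morphisms in \cite{SZ}. Langer \cite{La} allowed singularities: he proved $(*)$ for a surjective morphism of projective varieties if $Y$ is normal and $X$ is smooth, or if the fibers are connected.

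We show that $(*)$ is false in general (Theorem \ref{main}). \emph{For every $k\ne\overline{\F}_p$ of characteristic $p$, there are connected reduced projective schemes $Y\subset X$ with $\pi_1(Y)\xrightarrow{\sim}\pi_1(X)$ and a stratified bundle on $Y$ which does not extend to $X$.} The construction needs reducible schemes and an element $\varepsilon\in k$ transcendental over $\F_p$. It does not decide $(*)$ for smooth or normal varieties, or over $\overline{\F}_p$.

The positive results rest on the density of Frobenius periodic bundles. In Sun's formulation \cite{Su}, a stratified bundle $E=(E_\nu)$ is a backward orbit of Frobenius pullback in a representation space, and Hrushovski's theorem gives a dense set of periodic points in a model of a component $\sN(E)$ of the orbit closure. However, a backward orbit may return infinitely often to a hypersurface which contains no periodic point. We realize such an orbit by bundles on $Y$, and make the hypersurface an obstruction to extending them to $X$. The hypersurface depends on $\varepsilon$ and disappears at $\varepsilon=0$. This will show that \'etale covers do extend.

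In Section 2 we write down the orbit and realize it by bundles on two curves (see Proposition \ref{curves}). In Section 3 we link these bundles by an extension on a finite cover of the product of the curves, and find the obstruction (see Proposition \ref{obstruction}). In Section 4 we turn linear relations among local systems into relations in the fundamental group of a projective scheme (see Proposition \ref{envelope}). In Section 5 we apply this to prove the theorem.

Several ingredients have classical models. Return times of the form $p^j$ are familiar from linear recurrences in characteristic $p$ (see \cite{De}). The families in Section 2 are twisted analogues of Drinfeld's $F$-sheaves \cite{Dr}. Singular projective varieties with prescribed fundamental group appear in \cite{Si}, and our commutator calculation is of the kind used to present Steinberg groups \cite{KM}.

\medskip
\noindent{\it Conventions.} We fix $k_0=\overline{\F}_p\subset k$ and $\varepsilon\in k\setminus k_0$. Let $q=p^m$, where $m$ will be large, and let $F$ be the $q$-th power absolute Frobenius. A stratified bundle is a sequence of vector bundles $E_\nu$ with isomorphisms $F^*E_{\nu+1}\cong E_\nu$. The resulting category does not depend on $m$. A \emph{local system} is either a stratified bundle or an \'etale local system of finite $\F_p$-vector spaces. A \emph{flat section} is a morphism from the unit object. We use three facts about projective schemes.
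\begin{itemize}
\item[(F1)] A morphism of local systems on a connected scheme is determined by its value at one point. Stratified bundles and finite \'etale covers do not see nilpotents and satisfy effective descent along proper surjections (Bhatt's theorem in \S2 of \cite{LZ}, and IX.4 of \cite{SGA1}).
\item[(F2)] Both are trivial on projective spaces (\cite{Gi}, \cite{SGA1}). Hence on a projective bundle they come from the base.
\item[(F3)] Let $S,S'$ be connected. A vector at $(s,s')$ which extends to flat sections on $S\times s'$ and on $s\times S'$ extends to a flat section on $S\times S'$.
\end{itemize}
For smooth $S,S'$, (F3) is the K\"unneth formula (Corollary 6.4 of \cite{BK}, X.1.7 of \cite{SGA1}). If only $S$ is smooth, apply it successively to smooth alterations of the components of $S'$. The resulting sections agree on overlaps because they agree over $s$, so they descend. The same argument in the other factor gives the general case.

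\section{Bundles on curves and Frobenius map}

Put $n_0=2pm+1$. Let $R$ be the \emph{free associative} $\F_p$-algebra on the entries $t_1,\dots,t_n$ of $n_0\times n_0$ matrices $\bt_1,\dots,\bt_{2p}$, and put $t_0=1$. Give the entries of $\bt_j$ degree $j+1$, so that all generators have degree between $2$ and $\omega=2p+1$. Let $e_{ab}$ be the matrix units, $J=\sum e_{i,i+1}$ and $\Pi=J+e_{n_0,1}$. Define an endomorphism $V$ of $R$ and an element $g$ by
$$V(\bt_j)=\bt_{j+1}\ \ (j<2p),\qquad V(\bt_{2p})=\Pi^{-1}(\bt_1-J\bt_1^{(p)}),\qquad g=1-\varepsilon\,{\rm tr}\,\bt_1.$$
Here $(p)$ denotes the entrywise $p$-th power. We have $\deg V(f)\le\frac32\deg f$ for all $f\in R$. For $x\in k^n$, let $\varphi(x)$ be the point with coordinates $V(t_i)(x^{(q)})$.

\begin{lem}\label{orbit} There are points $x_\nu\in k^n$ $(\nu\ge0)$ such that $\varphi(x_{\nu+1})=x_\nu$ for all $\nu$, and $g(x_\nu^{(q)})=0$ for infinitely many $\nu$.
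\end{lem}

\begin{proof} Let $\sigma$ be the $p$-th power map of $k$. The map $\varphi$ is bijective, and $\varphi^{-2p}$ acts on $\bt_1$ as left multiplication by
$$\psi=\sigma^{1-n_0}\sum_{i<n_0}\sigma^iJ^i\,\Pi\in\Mat_{n_0}(\F_p[\sigma^{\pm1}]).$$
The trace of $J^i\Pi$ is $1$ for $i=n_0-1$ and $0$ otherwise. Thus ${\rm tr}\,\psi=1$, and so ${\rm tr}\,\psi^{p^j}=1$ for all $j$. Take $x_\nu=\varphi^{-\nu}(\varepsilon^{-1/q}I,0,\dots,0)$. Then $g(x_\nu^{(q)})=0$ for $\nu=2p^{j+1}$.
\end{proof}

Put $\gamma=22\omega$, $r=\gamma+1$ and $M=\ell\gamma$. The integer $\ell$ is a multiple of $3$ which depends only on $p$ and is fixed in Proposition \ref{curves}. We call an integer \emph{small} if it is bounded by a polynomial in $m$ which depends only on $p$. For instance, $n$ is small. Only finitely many such bounds will occur, and we take $m$ so large that $q=p^m$ exceeds all of them. The words ``to high order'' mean to a small order which is large compared with the poles of the data already chosen.

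A \emph{letter} is an $r\times r$ matrix $x_{ab}(f)=1+fe_{ab}$, where $a\ne b$ and $f=\sum_{i=0}^nf_it_i$ has central coefficients $f_i$. It is \emph{constant} if $f=f_0$. A \emph{word} is a product of letters. A \emph{chain} is a product of $\ell$ words of the form
$$x_{21}(l_1)x_{32}(l_2)\cdots x_{r,r-1}(l_\gamma)\cdot(\text{a product of constant letters}).$$
The first $\gamma$ factors multiply to $1+\sum l_je_{j+1,j}$. Hence a chain has degree at most $\ell\omega$. Its inverse can have much larger degree.

\begin{lem}\label{chains} There is a small number of chains $g_\iota$ over $\F_p$ such that the vectors $g_\iota^{-1}e_1$ form a basis of the space of vectors in $R^r$ of degree $<M+\omega$.
\end{lem}

\begin{proof} A monomial $w$ of degree $<M+\omega$ has length at most $M$. So the number of these monomials is small, and $w=w_1\cdots w_\ell$ with each $w_j$ of length at most $\gamma$. If $w_j=l_s\cdots l_1$, then $x_{s+1,s}(l_s)\cdots x_{21}(l_1)$ has degree $\deg w_j$ and sends $e_1$ to $e_{s+1}w_j$ plus terms of lower degree. Multiply these $\ell$ matrices, inserting suitable elements of $\SL_r(\F_p)$. For any $a$, this gives the inverse of a chain which sends $e_1$ to $e_aw$ plus terms of lower degree.
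\end{proof}

We now work on $\PP^1$ over $k_0$, with function field $K=k_0(z)$. Fix a sequence $(a_j,b_j)_{1\le j\le L}$ which runs many times through all ordered pairs of distinct indices. The lengths of all words below are bounded in terms of $p$. So we can choose $L$, depending only on $p$, such that each of them has the form $\prod_jx_{a_jb_j}(\cdot)$ after inserting trivial letters. Choose distinct points
$$0,\quad1,\quad\infty,\quad \zeta_\iota,\quad d_{ji}\ \ (1\le j\le L,\ 0\le i\le n).$$
Put $\Sigma=\{0,1\}$, $D=\{d_{ji}\}$ and $\Delta=\Sigma+D$.

Let $y=(y_d)_{d\in D}$ be indeterminates, regarded as sections of $\sO(\Delta)$. That is, an element of $K[\varepsilon,y]\otimes R$ is called regular at $P\in\PP^1(k_0)$ if it lies in $\fo_P=\sO_P[\varepsilon,\varpi y]\otimes R$, where $\varpi$ is a local equation of $\Delta$.

A \emph{family} $\sF$ is a collection of lattices $u_P\fo_P^r$, where the $u_P$ are words, trivial for $P\notin D\cup\{\infty\}$. We require that their lengths are bounded in terms of $p$, independently of $\ell$, and that their coefficients have degree $\le1$ in $y$ and small poles at $P$. A \emph{frame} of $\sF$ is a word $u$ with $u\fo_P^r=u_P\fo_P^r$ for all $P\notin\Sigma$. The basic example is the family $E(y)$ given by
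$$u_d=x_{a_jb_j}(y_dt_i)\quad\text{for }d=d_{ji},\qquad u_\infty=1.$$

\begin{lem}\label{frame} Every family has a frame whose length is bounded independently of $\ell$, and whose coefficients have degree $\le 1$ in $y$ and small poles. These poles lie in $\Delta\cup\{\infty\}$, and in $\Delta$ if $u_\infty$ is trivial.
\end{lem}

\begin{proof} Insert trivial letters so that all $u_P$ have the same sequence of indices. This multiplies the length by at most $r^2$. Now interpolate each coefficient to high order at the points of $D\cup\{\infty\}$, allowing further poles in $\Sigma$. The number of conditions is small, hence so are the poles. The resulting word $u$ satisfies $u_P^{-1}u\in\GL_r(\fo_P)$.
\end{proof}

Fix such a frame $h$ of $E(y)$. Let $\kappa_0\ge1$ be a small bound for the poles of $h^{\pm1}$, and put
$$\kappa_1=\kappa_0|\Delta|+1,\qquad\kappa=\kappa_1+3\kappa_0,\qquad\kappa'=(\kappa+\kappa_0)|\Delta|.$$

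\begin{lem}\label{move} Let $u$ be a frame of $\sF$ as in Lemma \ref{frame}. Let $\bg$ be a chain, possibly trivial, whose coefficients are polynomials in $z$ of small degree vanishing on $\Sigma$. After multiplying the coefficients of $\bg$ and $u$ by suitable elements of $K$, we get words $\wt\bg$ and $\wt u$ with small poles such that $A=\wt\bg\,\wt u\,u^{-1}$ satisfies:
\begin{itemize}
\item[(1)] $A\sF=E(\phi)$, where the $\phi_d$ have degree $\le1$ in $y$ and small poles, all in $\Delta$;
\item[(2)] $A=1$ on $\Sigma$, and $A\equiv\bg$ to order $\kappa'$ at each $\zeta_\iota$.
\end{itemize}
\end{lem}

\begin{proof} Write $\bg u=\prod_jx_{a_jb_j}(\sum_if_{ji}t_i)$. For $d=d_{ji}$ choose $\chi_d\in K$, with a pole only at $d$, such that
\begin{itemize}
\item $\chi_d\equiv1$ to high order on $\Sigma$ and to order $\kappa'$ at each $\zeta_\iota$;
\item $\phi_d:=\chi_df_{ji}$ is regular at $\infty$ and on $D\setminus\{d\}$;
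\item $\chi_d$ vanishes to high order at each $d_{j'i'}$ with $j'>j$.
\end{itemize}
We choose these functions by descending induction on $j$, so the last condition refers to poles which are already fixed. The pole order of $\chi_d$ is at most the number of conditions. There are $L$ steps, so all orders are small.

Replace $f_{ji}$ by $\phi_{d_{ji}}$. Then (2) holds, and the new word is regular outside $\Delta$. At $d=d_{ji}$, its letters of index $<j$ are congruent to $1$ to high order, and its letters of index $>j$ are regular. Its $j$-th letter is $x_{a_jb_j}(\phi_dt_i)$ times a regular letter. This proves (1).
\end{proof}

Let $C\to\PP^1$ be a finite map from a smooth curve, and specialize the $y_d$ to global sections of $\sO_C(\Delta)$. We use the same symbol for a divisor and its pullback, and measure poles in multiples of pulled back divisors. Put $U_0=C\setminus\Sigma$, $U_1=C\setminus D$, $h_0=h$ and $h_1=1$. Then $E(y)$ becomes a sheaf $E$ of right $\sO_C\otimes R$-modules, with basis the columns of $h_i$ on $U_i$. Let $V$ act on $R$ only, and $F$ on $\sO_C$ only. The sheaves $V^*E$ and $F^*E$ have bases $V(h_i)$ and $F(h_i)$.

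\begin{prop}\label{curves} There are smooth connected projective curves $C$ over $k_0$ and $C'$ over $\overline{k_0(\varepsilon)}$, sheaves $E$ and $E'$ on them as above, matrices $A$ and $A'$, and an integer $\beta$ with $21\beta\le M$, such that:
\begin{itemize}
\item[(1)] $A\cdot V^*E=F^*E$, and $A=1$ over $\Sigma$.
\item[(2)] $A'\cdot V^*E'\subset F^*E'$. We have $A'=gI$ over $0$ and $A'=\diag(1,g^r,1,\dots,1)$ over $1$. When the $t_i$ are made to commute, $\det A'=g^r$.
\item[(3)] $F^*E$ has a basis $h^+$ on $U_0$ such that $A$, $V(h)^{\pm1}$ and $(h^+)^{\pm1}$ have degree $\le\beta$.
\item[(4)] For each monomial $w$ of degree $<M+\omega$ we have
$$Aw=\xi_0^w-\xi_1^w+l^w,\qquad\deg\xi_i^w\le M+2\beta,\quad\deg l^w\le\beta.$$
Here $\xi_0^w$ maps $\sO(\kappa\Delta)^r$ into $F^*E$ on $U_0$, and $\xi_1^w$ vanishes to order $>\kappa$ on $\Sigma$.
\end{itemize}
Statements {\rm(3)} and {\rm(4)} also hold on $C'$. All these matrices come from $K[\varepsilon,y]\otimes R$ and have small poles, all in $\Delta$.
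\end{prop}

\begin{proof} Since $x_{ab}(ff')=[x_{ac}(f),x_{cb}(f')]$, each matrix $x_{ab}(y_dV(t_i))$ is a word of length bounded in terms of $p$. So $V^*E(y)$ is a family. By interpolation, choose $\bg$ as in Lemma \ref{move} with $\bg\equiv g_\iota$ to order $\kappa'$ at $\zeta_\iota$. The lemma gives $A$ with $A\cdot V^*E(y)=E(\phi)$. The equations
\begin{equation}\label{AS} y_d^q=\phi_d(y)\qquad(d\in D)\end{equation}
define a nonempty finite scheme over $K$. Choose a solution, and let $C$ be the curve with the function field it generates. The $\phi_d$ have poles of order $<q$. Comparing the largest pole on the two sides of \eqref{AS} shows that $y_d\in H^0(\sO_C(\Delta))$. Since $F^*E=E(y^q)=E(\phi)$, we get (1).

To construct $C'$, we repeat the following step $r$ times before solving \eqref{AS}. Let $\mu_c=1+(g-1)e_{cc}$. Consider $B=\lambda\mu_1\lambda^{-1}$, where $\lambda$ is a word in constant letters with coefficients in $k_0[z]$. By interpolating signed permutation matrices, we arrange that $B$ is congruent to high order to
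\begin{itemize}
\item some $\mu_c$ with $c\ne a_j,b_j$, at $d_{ji}$;
\item $\mu_1$ at each $\zeta_\iota$, $\mu_2$ at $1$, and $\mu_s$ at $0$ in the $s$-th step.
\end{itemize}
Then $B$ maps the lattice of $E(\phi)$ into itself at every point except $\infty$. Let $\lambda_{a1}$ be an entry of largest degree in the first column of $\lambda$. We have
$$B=u_\infty\cdot\Big(1+(g-1)\frac{\lambda e_{1a}}{\lambda_{a1}}\Big),\qquad
u_\infty=\lambda\prod_{b\ne1}x_{1b}\Big((1-g)\frac{\lambda_{ab}}{\lambda_{a1}}\Big)\lambda^{-1},$$
and the second factor of $B$ is regular at $\infty$. Thus $B$ maps $E(\phi)$ into the family which agrees with $E(\phi)$ on $D$ and is given by the word $u_\infty$ at $\infty$. Lemma \ref{move}, with $\bg=1$, carries this family to a new $E(\phi)$. This completes the step. Let $A'$ be the composite of all the matrices used, starting with $A$, and solve \eqref{AS} for the last $\phi$. We get (2).

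Take for $h^+$ the frame of $E(\phi)$ given by Lemma \ref{frame}. The chain $\wt\bg$ has degree $\le\ell\omega$, and all other factors have degree bounded independently of $\ell$. So (3) holds on both curves with $\beta=\ell\omega+\beta_0$, where $\beta_0\ge r\omega$ does not depend on $\ell$. As $M=22\omega\ell$, we can fix $\ell$ with $21\beta\le M$.

It remains to prove (4). The proof is the same on both curves. At $\zeta_\iota$ we have $A\equiv\mu g_\iota$ to order $\kappa'$, where $\mu=1$ on $C$ and $\mu=\mu_1^r$ on $C'$. By Lemma \ref{chains}, it is enough to decompose the column $Av$ for $v=g_\iota^{-1}e_1$. Choose $\psi\in K$ with a pole only at $\zeta_\iota$, of order $\le\kappa'$, such that $\psi\equiv0$ on $D$ and $\psi\equiv1$ on $\Sigma$ to order $\kappa+\kappa_0$. Choose $\psi_0,\psi_1\in K$ with the same polar part as $\psi$ at $\zeta_\iota$ and small poles, as follows: $\psi_0$ vanishes to high order on $D$ and has its other poles in $\Sigma$, while $\psi_1$ vanishes to high order on $\Sigma$ and has its other poles in $D$. Put
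$$\xi_0=\psi Av-\psi_0\mu e_1,\qquad\xi_1=(\psi-1)Av-\psi_1\mu e_1,\qquad l=(\psi_0-\psi_1)\mu e_1.$$
The poles at $\zeta_\iota$ cancel. Along $D$ we have $\psi v\cdot\sO(\kappa\Delta)\subset V^*E$, and $A$ maps $V^*E$ into $F^*E$. The remaining conditions hold by construction.
\end{proof}

Let $w$ run over the monomials of degree $\ge M$ whose proper initial segments have degree $<M$. Since $R$ is free, a matrix $s$ over $R$ has a unique expression $s=s_<+\sum_wws_w$ with $\deg s_<<M$. Put
$$\Xi_i(s)=\sum_w\xi_i^ws_w,\qquad\Psi(s)=As-\Xi_0(s)+\Xi_1(s)=As_<+\sum_wl^ws_w.$$
These operators act column by column. If $\deg u^{\pm1}\le\beta$, then
\begin{equation}\label{estimates}
\begin{gathered}
\deg\Xi_i(s)\le\deg s+2\beta,\qquad\deg\Psi(s)\le\max(M,\deg s-M)+\beta,\\
\deg\big(\Xi_i(su^{-1})u-\Xi_i(s)\big)\le M+4\beta.
\end{gathered}
\end{equation}
The last inequality holds because the difference equals $\Xi_i(s_<u^{-1})u$.

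For $x\in k^n$, the substitution $t\mapsto x$ turns $E$ into a vector bundle $E_x$ on $C$, and $A$ gives $F^*E_x\cong E_{\varphi(x)}$. In particular, $(E_{x_\nu})$ is a stratified bundle. All Frobenius pullbacks of $E_x$ embed in $\sO(\kappa_0\Delta)^r$, so $E_x$ has no line subbundle of positive degree.

\section{Stratified bundles and extensions on a surface}

From now on, we transpose all matrices on $C'$ and reverse all their monomials. This operation commutes with $V$ and fixes $g$. Thus $E'$ consists of rows, $A'$ acts on the right, and the operators $\Xi'_j,\Psi'$ use final segments of monomials. Let $G_x$ be the dual of $E'_x$. Then $A'(x^{(q)})$ is a map $F^*G_x\to G_{\varphi(x)}$. Fix points $c_0,c_1\in C$ and $c_0',c_1'\in C'$ over $0,1$.

On $Z=C\times C'$, let $\sH$ be the sheaf equal to $h_i\,\Mat_r(\sO_Z\otimes R)\,h'_j$ on $U_i\times U_j'$. Its sections of degree $\le4M/3$ form a coherent saturated subsheaf $\sL$. This sheaf is reflexive, hence locally free. Since $F$ is flat, $F^*\sL$ is the corresponding subsheaf of $F^*\sH$. Put $D_0=\kappa_1\Sigma$ and $D_1=\kappa_1D$ on $C$, and define $D_0',D_1'$ on $C'$ in the same way.

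We use the tensor product of the two \v Cech complexes. A cocycle is a tuple $s=(a_0,a_1,b_0,b_1)$ with $a_0-a_1=b_0-b_1$. The coboundary $\delta\eta$ of a cochain $(\eta_{ij})$ has $a_j=\eta_{0j}-\eta_{1j}$ and $b_i=\eta_{i0}-\eta_{i1}$. Let $\sM_1$ be the sheaf of cocycles with
$$a_j\in\sL(D_0+D_1+D_j'),\qquad b_i\in\sL(D_i+D_0'+D_1').$$
There is an exact sequence of vector bundles
\begin{equation}\label{koszul}0\to\sL\to\bigoplus_{i,j}\sL(D_i+D_j')\xrightarrow{\ \delta\ }\sM_1\to0.\end{equation}

\begin{lem}\label{reduce} There is an $\sO_Z$-linear map $\eta$ from $\sM_1$ to the sheaf of $0$-cochains of $F^*\sH$ such that
$$\Phi_1(s)=A\,V(s)A'-\delta\eta(s)$$
has degree $\le4M/3$ and small poles. In particular, $\Phi_1$ maps $\sM_1$ to $F^*\sM_1$. Along $C\times c_0'$ and $C\times c_1'$ we have $\eta_{i1}(s)=\Xi_i(Va_1)A'$.
\end{lem}

\begin{proof} The cocycle $V(s)$ has degree $\le2M$. Put $u_j=V(h_j')$ and
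$$\eta^*_{ij}=\Xi_i(V(a_j)u_j^{-1})u_j,\qquad(a^*,b^*)=A\,V(s)-\delta\eta^*.$$
By Proposition \ref{curves}(4), $\eta^*$ is a cochain of $F^*E\boxtimes_RV^*E'$. We have $a_j^*=\Psi(V(a_j)u_j^{-1})u_j$. So \eqref{estimates} gives
$$\deg a_j^*\le M+3\beta,\qquad\deg b_i^*\le2M+4\beta.$$
The poles of $b_i^*$ in the second variable have order at most $\kappa_1+3\kappa_0=\kappa$. We can therefore repeat the operation in that variable. Put $v_0=h^+$, $v_1=1$ and
$$\eta'_{ij}=v_i\,\Xi_j'(v_i^{-1}b_i^*),\qquad\eta=\eta^*A'+\eta'.$$
The $b_i$-component of $\Phi_1(s)$ is $v_i\Psi'(v_i^{-1}b_i^*)$, which has degree $\le M+7\beta$. Up to terms of degree $\le M+4\beta$, its $a_j$-component is
$$a_j^*A'-\Xi_j'(b_0^*-b_1^*)=a_j^*A'-\Xi_j'(a_0^*-a_1^*),$$
which has degree $\le M+5\beta$. Since $7\beta\le M/3$, the degree bound follows. All matrices used have small poles. Finally, $\eta'_{i1}$ vanishes along $C\times\Sigma$ by Proposition \ref{curves}(4).
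\end{proof}

Let $\chi\in K$ have a single simple pole, lying in $D$, with $\chi(0)=0$ and $\chi(1)=1$. Denote its pullbacks to $C$ and $C'$ by $\chi$ and $\chi'$. Let $\theta$ be the cochain whose only nonzero component is
$$\theta_{11}=\chi'\,(\chi^q-\chi A)e_{11}.$$
It vanishes over $c_0$ and $c_1$. Put $\sM=\sM_1\oplus\sO(c_0+c_1)$ and define
$$\Phi:\sM\to F^*\sM,\qquad\Phi(s,w)=(\Phi_1(s)+\delta(w\theta),\,w).$$
Let $S$ be the subscheme $F(s,w)=\Phi(s,w)$ of the total space of $\sM$. It is finite and flat over $Z$ and contains the zero section. Let $\pi:S\to C'$ be the projection.

The tautological cocycle $s$ defines extensions on $S$
$$0\to E_x\to\sE_x\to G_x\to0\qquad(x\in k^n).$$
The equation $F(s)=A\,V(s)A'+\delta(w\theta-\eta(s))$ gives maps $F^*\sE_x\to\sE_{\varphi(x)}$, which induce the given maps on $E$ and $G$. Along the zero section, the extensions split compatibly with these maps.

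Let $T_0,T_1$ be the reduced fibers of $\pi$ over $c_0',c_1'$. Near these fibers, $(a_1,b_0,b_1,w)$ are free coordinates on $\sM$. The $b$-components of $\Phi$ have small poles along $C\times\Sigma$, so they vanish there as sections of $F^*\sM$. Hence $T_j$ is the reduced curve given by $b_0=b_1=0$ and, with $a=a_1$,
\begin{equation}\label{fiber}F(a)=\Psi(Va)A'(c_j')-w\,\chi'(c_j')(\chi^q-\chi A)e_{11},\qquad w^q=w.\end{equation}
For the same reason, $T_j$ has only one point over $c_0$ and only one over $c_1$. All fibers of $\pi$ are connected, by Lemma \ref{positive}(1) below. Equation \eqref{fiber} and the last assertion of Lemma \ref{reduce} give the following three properties, all compatible with the Frobenius maps.
\begin{itemize}
\item[(a)] The group $\GL_r(\F_p)$ acts on $T_0$ over $C$ by $a\mapsto a\bm$. The pullback of $\sE_x$ by this automorphism is its pullback along $\bm:G_{x,c_0'}\to G_{x,c_0'}$.
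\item[(b)] On $T_1$, the first column of $a$ and $w$ satisfy equations which involve neither $\varepsilon$ nor the other columns. They define a reduced curve $Q\to C$ \emph{over $k_0$}, carrying extensions $\sE_x^Q$ of $\sO$ by $E_x$ with $F^*\sE^Q_x\cong\sE_{\varphi(x)}^Q$. The projection $T_1\to Q$ has a section, given by setting the other columns equal to zero. The pullback of $\sE^Q_x$ to $T_1$ is the part of $\sE_x$ lying over $e_1\in G_{x,c_1'}$.
\item[(c)] Besides the zero section $\sigma_0$, the map $Q\to C$ has the section $\sigma_1=(-\chi e_1,1)$. The two sections meet over $c_0$ and $c_1$. The cochain $(0,\chi e_1)$ splits $\sigma_1^*\sE_x^Q$. This splitting differs from that of $\sigma_0^*\sE^Q_x$ by $0$ at $c_0$ and by $\pm e_1$ at $c_1$.
\end{itemize}
In (c) we use that $\Xi_i(a)=0$ and $\Psi(a)=Aa$ when $\deg a=0$.

\begin{lem}\label{positive} {\rm(1)} Let $\sN$ be a vector bundle on $C$ with no line subbundle of positive degree. Then $H^0(S_{c'},\sN)=H^0(C,\sN)$ for all $c'\in C'$. Hence $R^1\pi_*\sN$ is locally free, with fibers $H^1(S_{c'},\sN)$.

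{\rm(2)} The map $G_x\to R^1\pi_*E_x$ defined by $\sE_x$ is injective on the fibers at $c_0'$ and $c_1'$.
\end{lem}

\begin{proof} There is a vector bundle $\sL'$ on $C'$ with a map $\sO(-\kappa_0\Delta)\boxtimes\sL'\to\sL$ which is an isomorphism over $(U_0\cap U_1)\times C'$. Moreover, $\deg D_i>\deg\kappa_0\Delta$. So on $C\times c'$ the middle term of \eqref{koszul} is generically generated by line bundles of positive degree, and so is $\sM$.

The algebra $\sO_S$ is filtered by degree, and the graded pieces are the symmetric powers of $\sM^\vee$ modulo $q$-th powers. On $C\times c'$, each piece except $\sO$ therefore embeds in a sum of line bundles of negative degree. This proves (1). It also shows that $H^1(C,\sN\otimes\sM^\vee)$ injects into $H^1(S_{c'},\sN)$.

Let $v\ne0$ be a vector of $G_x$ at $c'_0$ or $c'_1$. Its class in $H^1(C,E_x\otimes\sM_1^\vee)$ is, up to sign, the pushout of \eqref{koszul} along the nonzero map $\sL\to E_x$, $s\mapsto s(x)v$. The middle term of \eqref{koszul} has no nonzero map to $E_x$ on this fiber. So the class is nonzero.
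\end{proof}

\begin{lem}\label{kernel} Let $\sB=(\sB_\nu)$ be a stratified bundle on $C'$. Let $\sR_\nu$ be vector bundles with maps $F^*\sR_{\nu+1}\to\sR_\nu$, and let $\alpha_\nu:\sB_\nu\to\sR_\nu$ be compatible maps. Then $\sB$ has a stratified subbundle whose fiber at any point consists of the vectors $(v_\nu)$ with $\alpha_\nu(v_\nu)=0$ for all $\nu$.
\end{lem}

\begin{proof} The kernels $\sK_\nu$ are subbundles, and $F^*\sK_{\nu+1}\subset\sK_\nu$. Their ranks stabilize, so for large $\nu$ they define a stratified subbundle. Its vectors have the stated property.

Conversely, let $(v_\nu)$ have this property. Extend $v_{\nu+j}$ to a local section and pull it back by $F^j$. We get a section through $v_\nu$ whose image in $\sR_\nu$ vanishes to order $q^j$. Once $q^j$ exceeds the length of the torsion of ${\rm coker}\,\alpha_\nu$, this forces $v_\nu$ to lie in the fiber of $\sK_\nu$.
\end{proof}

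Let $\sE^Q$ be the stratified bundle $(\sE^Q_{x_\nu})$ on $Q$.

\begin{prop}\label{obstruction} Let $\sB$ be a stratified bundle on $C'$, and let $\sV$ be a stratified extension of $\pi^*\sB$ by $(E_{x_\nu})$ on $S$. Then there is no vector $v\in\sB_{c_1'}$ for which the induced extension of $\sO$ by $(E_{x_\nu})$ on $T_1$ is the pullback of $\sE^Q$.
\end{prop}

\begin{proof} Suppose that $v$ exists. Put $\sR_\nu=R^1\pi_*E_{x_\nu}$. The extensions $\sV$ and $\sE_{x_\nu}$ give maps
$$\alpha_\nu:\sB_\nu\to\sR_\nu,\qquad\alpha'_\nu:G_{x_\nu}\to\sR_\nu,$$
compatible with Frobenius. The classes $\alpha_\nu(v_\nu)$ and $\alpha'_\nu(e_1)$ agree on the reduced fiber $T_1$. Both sequences are compatible with Frobenius, and a fixed power of Frobenius kills the nilradical. Hence $\alpha_\nu(v_\nu)=\alpha_\nu'(e_1)$, which is nonzero by Lemma \ref{positive}.

Apply Lemma \ref{kernel} to $\sR_\nu$, and then to the quotient of $\sR_\nu$ by the saturation of $\alpha_\nu'(G_{x_\nu})$. We obtain stratified subbundles $\sB^-\subset\sB^+$, with $v$ in $\sB^+$ but not in $\sB^-$.

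Now let $(u_\nu)$ be a vector of $\sB^+$ at $c_0'$. By Lemma \ref{positive}, $\alpha'_\nu$ is the inclusion of a subbundle near $c'_0$. So the classes $\alpha_\nu(u_\nu)$ come from a compatible sequence of vectors of $G_{x_\nu}$ at $c_0'$. The transition maps there are the scalars $g(x_\nu^{(q)})$, and infinitely many of these vanish. The sequence is therefore zero. Thus $\sB^-$ and $\sB^+$ have the same fiber at $c_0'$, a contradiction.
\end{proof}

\section{Linear relations and fundamental groups}

In this section all schemes are reduced and projective. An \emph{object} is a finite \'etale cover or a stratified bundle. We write $\vee$ for the union of two pointed schemes glued at their base points.

\begin{defn} A \emph{relation} on a connected pointed scheme $(W,w_0)$ is a tuple $(T,f,f';a_t)$. Here $T$ is connected, $f,f':T\to W$ are morphisms, and the $a_t$ are matrices over $\F_p$, indexed by a nonempty finite set of points $t\in T$ with $f(t)=f'(t)=w_0$.

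(1) A \emph{system} $\fS$ of rank $N$ on $W$ is a finite set of relations with $a_t\in\Mat_N(\F_p)$. A \emph{solution} is a local system $\sV$ with an identification $\sV_{w_0}=U^N$ for some vector space $U$, such that for each relation there is a morphism $f^*\sV\to f'^*\sV$ with values $a_t$.

(2) A connected subscheme $W^c\ni w_0$ \emph{controls} $\fS$ if the following holds for every \'etale solution and every subspace $U'\subset U$: if $U'^N$ is stable under $\pi_1(W^c)$, then it is stable under $\pi_1(W)$.

(3) A \emph{presentation} $\fP$ consists of a connected pointed scheme $P$, a finite matrix group $H$, and a finite set of relations on $P$ with $a_t\in H$. An \emph{object of $\fP$} is an object $\E$ on $P$ with an action of $H$ on its base fiber, such that for each relation there is an isomorphism $f^*\E\cong f'^*\E$ with values $a_t$.
\end{defn}

\begin{lem}\label{realize} For each presentation $\fP$ there is a connected projective scheme $|\fP|\supset P$ whose objects are the objects of $\fP$. If $\fP'$ is obtained from $\fP$ by replacing $P$ with $P\vee P'$ and adding relations, then we may take $|\fP|\subset|\fP'|$.
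\end{lem}

\begin{proof} Let $f,f':T\to P$ be morphisms. Choose disjoint embeddings $i,i'$ of $T$ in a projective space $\PP$. Embed $P\times\PP$ by the cube of a very ample bundle, so that any four of its points are independent. The lines joining $(f(t),i(t))$ to $(f'(t),i'(t))$ are then disjoint, and meet $P\times\PP$ only in these points. They form the image of a $\PP^1$-bundle over $T$. Add them to $P\times\PP$. By (F1) and (F2), an object on the union is an object $\E$ on $P$ together with an isomorphism $f^*\E\cong f'^*\E$. We call this attaching a cylinder. If $T$ is connected and $f'$ maps it to a new isolated point, the construction just imposes that $f^*\E$ is trivial. We call this attaching a cone.

Take $T$ to be a point, once for each element of $H$. This adds automorphisms of the base fiber, which are monodromies along cycles of lines. Any word in them is the monodromy along a map from a polygon of projective lines, and a cone over that map makes the word trivial. In this way we impose the multiplication table of $H$. For each relation we then attach a cylinder. The value of the new isomorphism at $t$ is again the monodromy along a cycle of lines, and another cone sets it equal to $a_t$. Each step enlarges the scheme, which gives the last assertion.
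\end{proof}

We will attach a presentation to a system. To avoid unwanted characters of its fundamental group, we first symmetrize $W$. Call a pointed scheme $W_i$ \emph{admissible} if there is a pointed morphism $s_i:B_i\to{\rm Sym}^{N_i}W_i$, with $B_i$ simply connected, such that
$$\{b\in B_i\mid w\in{\rm supp}\,s_i(b)\}$$
is nonempty and connected for every $w\in W_i$.

Suppose that $W$ is a finite union of admissible subschemes $W_i\ni w_0$, and put $W^c=W_1$. Let $B=\prod B_i$, $N'=\sum N_i$ and $s=\sum s_i$. Define
$$\wt W=\Big\{(b,w_1,\dots,w_{2N'})\in B\times W^{2N'}\ \Big|\ \sum[w_j]=2s(b)\Big\}.$$
The symmetric group $\Gamma=S_{2N'}$ acts on $\wt W$ and fixes its base point. We map $\wt W$ to $W$ by $w_1$. Let $\wt W^c\subset\wt W$ be the preimage of the axis $B_1\subset B$.

\begin{lem}\label{symmetrize} {\rm(1)} For any pointed map $T\to W^j$ with $T$ connected, $T\times_{W^j}\wt W^j$ is connected. The map $\pi_1(\wt W^c)\to\pi_1(W^c)$ is surjective.

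{\rm(2)} The closed normal subgroup of $\pi_1(\wt W)\rtimes\Gamma$ generated by $\Gamma$ is the whole group.
\end{lem}

\begin{proof} (1) The orbit space $\wt W/S_{2N'-1}$ is homeomorphic to $\{(b,w)\mid w\in{\rm supp}\,s(b)\}$. This maps onto $W$ with connected fibers. So $T\times_{W^j}\wt W^j$ has an action of a finite group with connected orbit space and a fixed point, and hence it is connected. In the same way $\wt W^c\times_{W^c}\wt W^c$ is connected. By descent, pullback of covers from $W^c$ to $\wt W^c$ is then fully faithful.

(2) Consider a $\Gamma$-equivariant cover on whose base fiber $\Gamma$ acts trivially. We must show that it is trivial. Let $W'\subset\wt W$ be the locus where $w_j=w_{j+N'}$ for all $j\le N'$. It is connected by the same argument, and it contains the base point. So the transposition $(1,N'+1)$ acts trivially on all fibers over $W'$.

All multiplicities in $2s(b)$ are even. Hence any pair consisting of a point and a transposition fixing it is conjugate to a pair just considered. The stabilizers are generated by transpositions, so they all act trivially on the fibers. The cover therefore descends to $\wt W/\Gamma$ (IX.5.8 of \cite{SGA1}). This quotient is universally homeomorphic to the simply connected scheme $B$.
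\end{proof}

Let $\fS$ be a system of rank $N$ on $W$. Put $\wt N=2N'N$ and
$$P=\wt W^3,\qquad P^c=(\wt W^c)^3,\qquad H=\GL_{3\wt N}(\F_p).$$
Write $X_{ij}(a)\in H$ for the elementary block matrices, where $1\le i\ne j\le3$ and $a\in\Mat_{\wt N}(\F_p)$. For $a\in\Mat_N(\F_p)$, put $\hat a=\diag(a,0,\dots,0)\in\Mat_{\wt N}(\F_p)$. The presentation $\fP(\fS)$ has the following relations.
\begin{itemize}
\item[(P1)] $(P,{\rm id},\sigma;\sigma)$ for $\sigma\in\Gamma\wr S_3$, viewed in $H$ as a block permutation matrix.
\item[(P2)] With $f=f'$ the inclusion: on the locus where the third coordinate is the base point, the matrices $\diag(1,1,a)$ for $a\in\GL_{\wt N}(\F_p)$; on the locus where the first two coordinates agree, the matrices $X_{12}(1)$ and $X_{12}(\hat1)$.
\item[(P3)] Let $(T,f,f';a_t)$ be a relation of $\fS$ or the relation $(W,{\rm id},{\rm id};1)$. Put $\wt T=T\times_{W^2}\wt W^2$, with projections $\wt f,\wt f'$ to $\wt W$. Take both maps $\wt T\to P$ equal to $(\wt f',\wt f,\text{base point})$, with values $X_{12}(\hat a_t)$.
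\end{itemize}
For a stratified bundle $\sV$ on $W$ with base fiber $k^N$, put
$$\wt\sV=\bigoplus_jw_j^*\sV,\qquad\E(\sV)=\bigoplus_{i=1}^3\pr_i^*\wt\sV,$$
with the standard action of $H$. The same formula turns a bundle on $W^c$ into one on $P^c$. If $\sV$ is a solution of $\fS$, then $\E(\sV)$ is an object of $\fP(\fS)$.

In the other direction, let $\wt\sV$ be a local system on $\wt W$ with base fiber $U^{\wt N}$. Suppose that
\begin{equation}\label{tilde}
\begin{gathered}\hat1\text{ extends to an endomorphism of }\wt\sV,\text{ and for each relation}\\
\text{in (P3) the }\hat a_t\text{ extend to a morphism }\wt f^*\wt\sV\to\wt f'^*\wt\sV.\end{gathered}
\end{equation}
Then the image of $\hat 1$ descends to a solution of $\fS$. Indeed, the relation $(W,{\rm id},{\rm id};1)$ provides a descent datum. The cocycle condition and the descent of the morphisms can be checked at one point, by Lemma \ref{symmetrize}(1).

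\begin{prop}\label{envelope} {\rm(1)} Let $\sV^c$ be a stratified bundle on $W^c$ with base fiber $k^N$. If $\E(\sV^c)$, with its action of $H$, extends to an object of $\fP(\fS)$, then $\sV^c$ extends to a solution of $\fS$.

{\rm(2)} If $W^c$ controls $\fS$, then $\pi_1(|\fP(\fS)|)$ is topologically generated by the images of $H$ and $\pi_1(P^c)$.
\end{prop}

\begin{proof} (1) Let $\E$ be the extension, and restrict it to the first axis of $P$. By (P1) and (P2), the matrices $X_{23}(1)$, $X_{32}(1)$ and $\diag(1,a,a')$ extend to automorphisms there. So the restriction has the form $(\wt\sV\otimes\sN)\oplus\sN^{\oplus2\wt N}$, with $\sN$ of rank one. By (P1), the other axes give the same $\wt\sV$ and $\sN$. By (F3),
$$\E\cong\Big(\bigoplus_i\pr_i^*\wt\sV\Big)\otimes\sN^{\boxtimes3},$$
compatibly with the base fibers. Now (P2) and (P3) give \eqref{tilde}. The resulting solution agrees with $\sV^c$ after pullback to $\wt W^c$. By descent, it agrees with $\sV^c$ on $W^c$.

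(2) Let $G$ be a finite quotient of $\pi_1(|\fP(\fS)|)$. It is generated by $H$ and $\pi_1(P)$. Let $G^c$ be the subgroup generated by $H$ and $\pi_1(P^c)$. Let $\Omega$ be the abstract free product $\pi_1(\wt W)*\GL_{\wt N}(\F_p)$. The three factors of $P$ and the three diagonal blocks of $H$ give commuting homomorphisms $\iota_1,\iota_2,\iota_3:\Omega\to G$.

Let $\{i,j,l\}=\{1,2,3\}$. By (P1) and (P2), $X_{ij}(1)$ commutes with $\iota_l(\alpha)$ and with $\iota_i(\alpha)\iota_j(\alpha)$ for $\alpha\in\Omega$. Put
$$X_{ij}(\alpha)=\iota_i(\alpha)X_{ij}(1)\iota_i(\alpha)^{-1}.$$
Conjugation by $\iota_i(\alpha')\iota_j(\alpha'')$ sends this element to $X_{ij}(\alpha'\alpha\alpha''^{-1})$. Conjugating the relations which hold in $H$, we find that $X_{ij}(\alpha)$ commutes with $X_{il}(\alpha')$ and $X_{lj}(\alpha')$, and that
$$X_{ij}(\alpha')=[X_{il}(\alpha'),X_{lj}(1)].$$
So the elements $X_{ij}(\alpha)$ commute with each other, and $X_{ij}$ extends to an additive map $\F_p[\Omega]\to G$. The kernel of $X_{12}$ is a two-sided ideal. Let $\Lambda$ be the finite quotient ring.

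The relations in $H$ give a unital homomorphism $\Mat_{\wt N}(\F_p)\to\Lambda$. So $\Lambda=U^{\wt N}$ as a left module, for some $U$. Left multiplication by $\pi_1(\wt W)$ makes $\Lambda$ an \'etale local system on $\wt W$, and (P2), (P3) say that it satisfies \eqref{tilde}. Thus $\hat1\Lambda=U^N$ is a solution of $\fS$.

Let $\Lambda^c$ be the subring generated by $\Mat_{\wt N}(\F_p)$ and $\pi_1(\wt W^c)$. It has the form $U'^{\wt N}$, and $U'^N$ is stable under $\pi_1(W^c)$ by Lemma \ref{symmetrize}(1). Since $W^c$ controls $\fS$, the space $\hat1\Lambda^c$ is stable under $\pi_1(\wt W)$. So are its translates by $\Gamma$, by (P1). Hence $\Lambda^c$ is stable under $\pi_1(\wt W)$. It contains $1$, so $\Lambda^c=\Lambda$.

It follows that the subgroup $G_0$ generated by all $X_{ij}(\alpha)$ lies in $G^c$. It contains the image of $\SL_{3\wt N}(\F_p)$ and is normalized by the $\iota_i(\Omega)$, so it is normal in $G$. As $\wt N$ is even, it contains the permutations of the three blocks. The three commuting maps $\iota_i$ therefore coincide modulo $G_0$, and $G/G_0$ is abelian. By Lemma \ref{symmetrize}(2), the image of $\pi_1(\wt W)$ in $G/G_0$ lies in the image of $\Gamma$. Thus $H$ maps onto $G/G_0$, and $G=G^c$.
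\end{proof}

\section{An application to the relative Gieseker problem}

We now build a system from the surface of Section 3. Let $W^c$ be the curve obtained from $Q$ by identifying its points over $c_0$ and $c_1$. It is defined over $k_0$. It contains the image $C^\natural$ of the zero section, which is $C$ with $c_0$ and $c_1$ identified.

Glue $S_{\rm red}$ to $C'\times C'$ by identifying the zero section over $c_0\times C'$ with $C'\times c_1'$. Then attach $W^c$, by its glued point, at $w_0=(c_0',c_0')$. Call the result $W$. It is projective, since it embeds in $W^c\times S\times C'$.

The scheme $W$ is a union of three admissible subschemes. For $W^c$ and $C'\times C'$, take the fibers of finite flat maps to $\PP^1$ and $\PP^1\times\PP^1$ which have $w_0$ as a whole fiber. Such maps come from functions with poles exactly at $\{c_0,c_1\}$ and at $c_0'$.

The third subscheme is $S_{\rm red}\cup(c_0'\times C')$. Its two parts meet at the point $(c_0',c_1')$, which is the only point of $S$ over $(c_0,c_0')\in Z$. Choose a finite flat map $S\to\PP^1\times\PP^1$, of degree $e$ say, with this point as a whole fiber. Choose a function on $C'$ with a pole only at $c_0'$ and with zero divisor $ec_1'+Z'$, where $Z'\ge0$. The fibers of the first map, increased by $Z'$, and the fibers of the function together define the required morphism on $(\PP^1\times\PP^1)\vee\PP^1$.

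For $x\in k^n$, define a bundle $\sV_x$ on $W$ of rank $N=r+r^2$, with base fiber $k^r\oplus\Mat_r(k)$, as follows.
\begin{itemize}
\item On $C'\times C'$, it is $\sO^r\oplus(G_x\boxtimes G_x^\vee)$.
\item On $S$, it is the pullback of $\sE_x$ along $G_x\otimes G_{x,c_1'}^\vee\to G_x$, $\bm\mapsto\bm e_1$.
\item On $W^c$, it is the pullback of $\sE^Q_x$ along $\Mat_r(\sO)\to\sO$, $\bm\mapsto\bm_{11}$, glued by the standard bases over $c_0$ and $c_1$.
\end{itemize}
If $g(x^{(q)})\ne0$, we get an isomorphism $\tau_x:F^*\sV_x\to\sV_{\varphi(x)}$. Here we use that $A'(c_1')$ fixes $e_1$, and that the scalar $A'(c_0')$ acts trivially on the fiber of $G_x\boxtimes G_x^\vee$ at $w_0$. Let $\sV^c$ be the stratified bundle $(\sV_{x_\nu}|_{W^c})$. Its definition does not involve $g$.

Let $\fS$ be the system with the following relations. The values are prescribed at $w_0$, except in (R5).
\begin{itemize}
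\item[(R1)] Take $T=W$. Let $f$ be the natural retraction onto $C^\natural$ and $f'={\rm id}$, with value $(v,\bm)\mapsto(v,0)$. Also let $f={\rm id}$ and $f'$ be the natural retraction onto $C'\times C'$, with value $(v,\bm)\mapsto(0,\bm)$.
\item[(R2)] Take $f=f'$ to be the inclusion. On $C'\times c_0'$ use the values $(v,\bm)\mapsto(0,\bm e_{ab})$. On $c_0'\times C'$ use the values $(v,\bm)\mapsto(0,e_{ab}\bm)$.
\item[(R3)] Take $T=T_0\cup(c_0'\times C')$, with $f'$ the inclusion. For $\bm_0\in\GL_r(\F_p)$, let $f$ act by $\bm_0$ on $T_0$ and trivially on $c_0'\times C'$. The value is $(v,\bm)\mapsto(v,\bm_0\bm)$.
\item[(R4)] Take $T$ to be the union of $T_1$ and the diagonal of $C'\times C'$, with $f'$ the inclusion. Let $f$ be the map $T_1\to Q\to W^c$, and constant on the diagonal. The value is $(v,\bm)\mapsto(v,\bm_{11}I)$.
\item[(R5)] Take $T=C$, $f=\sigma_1$ and $f'=\sigma_0$. The value at $c_0$ is the identity. The value at $c_1$ is $(v,\bm)\mapsto(v\pm\bm_{11}e_1,\bm)$, with the sign given by (c).
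\end{itemize}
By construction and by properties (a), (b), (c) of Section 3, the bundles $\sV_x$ carry morphisms with these values, and the morphisms commute with $\tau_x$.

\begin{lem}\label{model} There is a discrete valuation ring $\fo$ with residue field $k_0$, dominating $k_0[\varepsilon]_{(\varepsilon)}$, over which the schemes and maps of $\fS$ have flat projective models with the following properties. The constant curve $W^c\otimes\fo$ maps to the model $\sW$ of $W$. The system on the special fiber has a stratified solution $\sV_0$ over $k$ whose pullback to $W^c$ is $\sV^c$.
\end{lem}

\begin{proof} Choose a finite extension of $k_0(\varepsilon)$ over which all the data are defined, and let $\fo$ be a valuation ring of it over $\varepsilon=0$. The scheme $W$ is finite over the $k_0$-scheme $W^0$ glued in the same way from $W^c$, $C\times\PP^1$ and $\PP^1\times\PP^1$. Let $\sW$ be the normalization of $W^0\otimes\fo$ in $W$. As a model of each $T$, take the normalization of $\sW\times\sW$ in $T$.

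Consider the transition matrices of $\sV_x$, the matrices of $g^r\tau_x^{\pm1}$, and the matrices of the morphisms in (R1)--(R5), as polynomials in $x$. Their coefficients are polynomials in $\varepsilon$, in the $y_d$ and in the coordinates of $(s,w)$, over the function fields of $W^0$. Take a valuation which is trivial on these function fields and positive on $\varepsilon$. The $y_d$ are integral for it by \eqref{AS}. Then the coordinates of $(s,w)$ are integral, by the equation $F(s,w)=\Phi(s,w)$. So all these coefficients are regular on the generic fibers of the relevant charts and integral over the generic points of the special fiber of $W^0\otimes\fo$. They are therefore regular on the normalizations. On $W^c$ everything is defined over $k_0$.

On the special fiber, the polynomial $g$ becomes $1$. After base change from $k_0$ to $k$, the map $\tau_x$ is thus an isomorphism there for \emph{every} $x\in k^n$. The points $x_\nu$ give $\sV_0$.
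\end{proof}

\begin{prop}\label{control} {\rm(1)} The bundle $\sV^c$ does not extend to a solution of $\fS$ on $W$.

{\rm(2)} The curve $W^c$ controls $\fS$.
\end{prop}

\begin{proof} Let $\sV$ be a solution, with base fiber $U^r\oplus\Mat_r(U)$. By (R1), it is an extension of a local system $\sB$ pulled back from $C'\times C'$ by a local system $\sA$ pulled back from $C^\natural$. The extension has a given splitting on $C'\times C'$. By (R4), the vectors $uI$ with $u\in U$ extend to flat sections of $\sB$ along the diagonal. Moreover, the extension which $uI$ defines on $T_1$ is the pullback of the one it defines on $Q$. So (1) follows from Proposition \ref{obstruction}.

For (2), let $\sV$ be \'etale, and let $U'^N$ be stable under $\pi_1(W^c)$. Then $U'^r$ defines a local subsystem $\sA'\subset\sA$. Put $\bar\sA=\sA/\sA'$, $\bar\sV=\sV/\sA'$ and $\sB_1=\sB|_{C'\times c_1'}$.

We claim that $\pi_*(\bar\sV|_S)$ is locally constant. Its stalk at $c'$ is an extension of
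$$\ker\big(\sB_{1,c'}\to H^1_{\text{\'et}}(S_{c'},\bar\sA)\big)$$
by $H^0(S_{c'},\bar\sA)$. The latter group is constant by Lemma \ref{positive}. By Artin--Schreier theory, $H^1_{\text{\'et}}(S_{c'},\bar\sA)\otimes k$ embeds in $H^1(S_{c'},\bar\sA\otimes\sO)$. So the kernel has constant dimension, by Lemmas \ref{positive} and \ref{kernel}. Restriction to the zero section over $c_0\times C'$ embeds $\pi_*(\bar\sV|_S)$ in the local system $\bar\sA_{c_0}\oplus\sB_1$. A subsheaf of a local system with stalks of constant size is locally constant, which proves the claim.

Let $\sK=\pi_*(\bar\sV|_S)\cap\sB_1$. This is a local subsystem of $\sB_1$. Its fiber at $c'$ consists of the $\bm$ such that $(0,\bm)$ extends to a flat section of $\bar\sV$ on $S_{c'}$.

Fix a path from $c_0'$ to $c_1'$, and use it in both factors to identify the fibers of $\sB$ at the four points $(c_i',c_j')$ with $\Mat_r(U)$. Then $\sK$ becomes a subspace of $\Mat_r(U)$. It has three properties.

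First, by (R2), an element $\alpha$ of the first factor $\pi_1(C')$ acts as left multiplication by a matrix $\rho(\alpha)$ over ${\rm End}(U)$. This action preserves $\sK$.

Second, $\sK$ is stable under left multiplication by $\GL_r(\F_p)$, by (R3) on the fiber $T_0$. Hence it is stable under left multiplication by $\Mat_r(\F_p)$.

Third, $uI\in\sK$ if and only if $u\in U'$. Indeed, by (R4) and the section of $T_1\to Q$, we have $uI\in\sK$ if and only if $(0,uI)$ extends to a flat section of $\bar\sV$ on $Q$. This holds for $u\in U'$ by assumption. Conversely, the pullbacks of such a section by $\sigma_0$ and $\sigma_1$ have the same values at $c_0$ and at $c_1$. The morphism in (R5) matches them at $c_0$, hence also at $c_1$. This gives $ue_1\in U'^r$.

By the first two properties, $\sK$ is stable under the entrywise action of each entry $\rho_{ab}(\alpha)$. By the third, $\rho_{ab}(\alpha)U'\subset U'$ and $\Mat_r(U')\subset\sK$. The second factor $\pi_1(C')$ commutes with left multiplication by $\Mat_r(\F_p)$. Its element $\alpha$ sends $uI$ to $\rho(\alpha)^{-1}uI$, because $uI$ is flat on the diagonal. So this factor also preserves $\Mat_r(U')$.

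We obtain a local subsystem $\sB'\subset\sB$ with base fiber $\Mat_r(U')$ and with $\sB'|_{C'\times c_1'}\subset\sK$. The given lift of $\sB'$ to $\bar\sV$ on $C'\times C'$ extends over $S$ by the definition of $\sK$. It extends over $W^c$ by assumption. The preimage of this lift in $\sV$ is a local subsystem with base fiber $U'^N$.
\end{proof}

\begin{thm}\label{main} Let $k\ne\overline{\F}_p$ be an algebraically closed field of characteristic $p>0$. There is a closed immersion $Y\subset X$ of connected reduced projective $k$-schemes such that
\begin{itemize}
\item[(1)] $\pi_1(Y)\to\pi_1(X)$ is an isomorphism;
\item[(2)] some stratified bundle on $Y$ is not the restriction of a stratified bundle on $X$.
\end{itemize}
In particular, $\pi^{\rm str}(Y)\to\pi^{\rm str}(X)$ is not an isomorphism.
\end{thm}

\begin{proof} Let $\fP=\fP(\fS)$, with underlying scheme $P=\wt W^3$. Starting from the models in Lemma \ref{model}, take the closures of $\wt W$ and of the schemes $\wt T$ in the corresponding products. This gives a flat projective model of $\fP$ over $\fo$. Its special fibers are connected by Zariski's theorem. After base change from $k_0$ to $k$, their reductions form a presentation $\fP_0$ with the same group $H$, on a scheme $P_0$. The scheme $P^c$ is defined over $k_0$ and maps to both $P$ and $P_0$.

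Let $\fP_1$ be the presentation on $P_0\vee P$ with group $H$, with all relations of $\fP_0$ and of $\fP$, and with one more relation: the two maps from $P^c$, with value $1$. By Lemma \ref{realize}, we can put
$$Y=|\fP_0|\subset X=|\fP_1|.$$

The group $\pi_1(X)$ is topologically generated by $\pi_1(Y)$ and $\pi_1(P)$. By Propositions \ref{control}(2) and \ref{envelope}(2), the image of $\pi_1(P)$ lies in the closed subgroup generated by $H$ and $\pi_1(P^c)$. Both of these come from $Y$. Hence $\pi_1(Y)\to\pi_1(X)$ is surjective.

Finite \'etale covers of proper schemes, and morphisms between them, lift uniquely from the special fiber to the completion of $\fo$. They are also unchanged by extension of the algebraically closed ground field (Expos\'e X of \cite{SGA1}). So a cover which is an object of $\fP_0$ gives an object of $\fP$, with the same action of $H$ and the same restriction to the constant scheme $P^c$. Thus every finite \'etale cover of $Y$ extends to $X$, and $\pi_1(Y)\to\pi_1(X)$ is injective. This proves (1).

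The solution $\sV_0$ of Lemma \ref{model} gives an object $\E(\sV_0)$ of $\fP_0$, that is, a stratified bundle on $Y$. Its restriction to $P^c$ is $\E(\sV^c)$. If it extended to $X$, then $\E(\sV^c)$ would extend to an object of $\fP$. By Proposition \ref{envelope}(1), $\sV^c$ would then extend to a solution of $\fS$. This contradicts Proposition \ref{control}(1), and (2) follows.
\end{proof}

\end{document}
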